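# Optical pulses in a fused fibre coupler at long distance: Raman evaporation of solitons and the loss of self-trapping

Claude

*Autonomous unpublished manuscript*

[We study pulses in a twin-core coupler with intrapulse Raman scattering, without assuming a pulse shape. We prove that every input of finite energy and bandwidth disperses: the average of $\int(|u|^4+|v|^4)\,dt$ over a length $Z$ is $O((\log\log Z)^{-1/2})$, and the spectrum moves only by $o(Z)$. This holds at every energy for a delayed Raman response, and for the usual $T_R$ term when $\gamma T_RE/|\beta_2|$ is below an absolute constant. We then turn to switching. Self-trapping is always transient, and on average each core carries half of the energy, whatever the input.]

## 1 Introduction

Switching in a nonlinear directional coupler relies on an intense pulse staying in the core into which it was launched [1]. Without Raman scattering, asymmetric solitons keep an unequal division of energy for ever [2]. Raman scattering shifts the frequency of a soliton, at a constant rate according to Gordon's theory [3]. The shift is commonly treated by moment equations for a prescribed pulse shape [4]. Mandal and Roy Chowdhury [5] derived such equations for Gaussian pulses in a fused coupler and examined switching numerically. Malomed, Skinner and Tasgal [6] had found quasi-stable asymmetric pulses in a Raman coupler.

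In a single fibre, the accelerating self-similar solution [7] has an Airy tail. Formal and numerical work shows that the Raman soliton therefore radiates slowly, like a particle tunnelling out of an accelerated well [8]. This is the closest antecedent of our result. It concerns particular profiles, and leaves open whether breathers, bound states or irregular clusters can survive. The rigorous decay results known to us exclude solitons from the outset: they need small data in weighted spaces [9], or small energy and no Kerr term [10].

Here we prove decay for inputs of arbitrary shape, which may contain any number of solitons. To our knowledge this is new even for a single fibre. Section 2 derives exact bounds on the pulse parameters, and Section 3 applies them to switching and to stationary pulses.

## 2 Pulse parameter evolution:

The fields in the two cores obey
$$u_z+\tfrac{i}{2}\beta_2u_{tt}+iKv=i\gamma u\,(R*|u|^2),\qquad v_z+\tfrac{i}{2}\beta_2v_{tt}+iKu=i\gamma v\,(R*|v|^2).\tag{1}$$
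Here $\gamma>0$ and $K$ is real. The dispersion $\beta_2(z)$ is piecewise $C^1$ and of one sign, with $0<\beta\le|\beta_2|\le\beta/g_0$. We treat two responses.

**Type (A).** $R*f=f-T_Rf_t$ with $T_R>0$, as in [5]. Put $r=1$.

**Type (B).** $R$ is a finite real measure of total variation $r$, and $\omega^{-1}\int\sin(\omega t)R(dt)$ has a positive lower bound on each interval $0<\omega\le\omega_0$. The damped-oscillator response of Blow and Wood [11] is of this type.

Let $E=E_u+E_v=\int(|u|^2+|v|^2)dt$ be the conserved energy, and set
$$t_0=\frac{\beta}{2\gamma rE},\quad x=\frac t{t_0},\quad s=\int_0^z\frac{|\beta_2|}{2t_0^2}dz',\quad U=\sqrt{\frac{t_0}E}\binom uv,\quad\rho=(|U_1|^2,|U_2|^2).$$
For $\beta_2<0$, equation (1) becomes
$$iU_s+U_{xx}=\kappa\sigma_1U+g\,\mathrm{diag}(a(D)\rho)\,U,\qquad\|U\|=1.\tag{2}$$
Here $D=-i\partial_x$, $\sigma_1$ exchanges the cores, $\kappa=2t_0^2K/|\beta_2|$, $g=\beta/|\beta_2|\in[g_0,1]$ and $a(k)=-r^{-1}\int e^{-ikt/t_0}R(dt)$. For $\beta_2>0$ we first conjugate the fields and reverse $t$, which replaces $K,a$ by $-K,-\bar a$. In all cases
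$$|a(k)|\le1+\epsilon|k|,\qquad k\,\mathrm{Im}\,a(k)\ge0,$$
with $\epsilon=2\gamma T_RE/\beta$ for type (A) and $\epsilon=0$ for type (B). A fundamental soliton of duration $T_0$ has $\epsilon=4T_R/T_0$, so small $\epsilon$ is the regime in which type (A) is derived.

We write $\|\cdot\|$ and $\|\cdot\|_J$ for the norms of $L^2(\mathbb R)$ and $L^2(J\times\mathbb R)$. Matrices carry the Hilbert–Schmidt norm. The Fourier transform is unitary, and $\nu_s=|\hat U(s,k)|^2dk$ is the normalised spectrum.

**Theorem 1.** *There are absolute constants $0<\epsilon_0\le1\le k_0$ with the following property. Take type (A) with $\epsilon\le\epsilon_0$, or type (B) with any energy. For any $H^1$ input and any $S\ge\max(16,\|U_x(0)\|^2)$, put*
$$\alpha=\inf_{0<k\le k_0}\frac{\mathrm{Im}\,a(k)}k\in(0,1],\qquad\Lambda=\frac S{\sqrt{\alpha\log\log S}}.$$
*Then, with $C$ depending only on $g_0$,*
$$\int_0^S\|\rho\|^2ds\le C\Lambda,\qquad\sup_{0\le s\le S}\nu_s(|k|>\lambda)\le C\sqrt{\Lambda/\lambda}\quad(\lambda>0).\tag{3}$$

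For type (A), $\alpha=\epsilon$. The second bound shows that no positive fraction of the energy can follow Gordon's linear law indefinitely.

The idea of the proof is as follows. A pulse that stays intense keeps shifting in frequency, and a narrow spectral line cannot shift without broadening. Since the energy is finite, however, there is a frequency scale on which the spectrum mostly consists of narrow lines and a diffuse background.

### (a) Existence and notation

For type (B) the nonlinearity has norm at most $\|U\|_{L^6}^3$, and the usual Strichartz contraction in $C_sL_x^2\cap L^6_{s,x}$ applies [12]. For type (A) we use a gauge transformation of Eckhaus type [13]. Put $c=\epsilon g/2$, $m_j=\int_{-\infty}^x\rho_j$ and $w_j=e^{-cm_j}U_j$, with inverse $U_j=w_j(1-2c\int_{-\infty}^x|w_j|^2)^{-1/2}$. On each piece where $g$ is $C^1$,
$$(i\partial_s+\partial_x^2)w_1=\Big(c^2\rho_1^2+a(0)g\rho_1-ic'm_1-2ic\kappa\int_{-\infty}^x\mathrm{Im}\,\bar U_1U_2\Big)w_1+\kappa e^{-cm_1}U_2,$$
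and symmetrically for $w_2$. No derivative of the field remains on the right, the indefinite integrals are smooth maps $L^2\to L^\infty$, and the quintic term is small. The same contraction therefore works, with a step bounded below on each compact piece.

Energy conservation makes the solutions global. They depend smoothly on the input in $L^2$, and the flow commutes with translations, so it preserves every $H^n$. By cutting off the high frequencies of the input and renormalising, it suffices to prove our bounds for $H^\infty$ solutions.

A *wave* on $J=[s_1,s_2]$ is a solution $\phi\in C(J;H^\infty(\mathbb R;\mathbb C^2))$ of
$$i\phi_s+\phi_{xx}=V\phi,\qquad\|\phi\|\le1,$$
with a Hermitian potential $V\in L^\infty(J;H^\infty)$. Its frequency moment $\Omega=\langle D\phi,\phi\rangle$ satisfies $\Omega'=\int\mathrm{tr}(V\partial_x(\phi\phi^*))dx$.

The field $\Phi=e^{iKz\sigma_1}U$ is a wave with spectrum $\nu_s$. Its potential satisfies $|\hat V|\le(1+\epsilon|k|)|\hat\rho|$, and $|\hat\rho|\le|\widehat{\Phi\Phi^*}|$. If $W$ is the part of this potential with $|k|\le N$, then
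$$\int\mathrm{tr}\big(W\partial_x(\Phi\Phi^*)\big)dx=g\int_{|k|\le N}k\,\mathrm{Im}\,a(k)\,|\hat\rho|^2dk.\tag{4}$$

Below, $N,p,q$ are powers of two. We put $f^\theta(x)=f(x+\theta)$, $\zeta_c=(D-c)/N$ and $\langle\zeta\rangle=(1+\zeta^2)^{1/2}$. The constants in (b)–(f) are absolute.

### (b) A shift forces broadening

**Lemma 1.** *For a wave with $\|\phi\|=1$ and any $L\ge1$,*
$$\Omega(s_2)-\Omega(s_1)\le\frac{\|V\|_J^2}{4L}+d(s_1)+d(s_2),\tag{5}$$
*where at each $s$, for every real $c$ and every $N$,*
$$d\le e^L\|(D-c)\phi\|,\qquad d\le3e^{2L}N\,\|\zeta_c\langle\zeta_c\rangle^{-1}\phi\|\,\|\langle\zeta_c\rangle\phi\|.\tag{6}$$

*Proof.* Put $n=|\phi|^2$, $j=2\,\mathrm{Im}\,\phi^*\phi_x$ and $G=\phi\phi^*$. Direct calculation gives
$$n_s+j_x=0,\quad j_s+(4|\phi_x|^2-n_{xx})_x=-2\,\mathrm{tr}(V_xG),\quad4n|\phi_x|^2-j^2=2|G_x|^2-n_x^2.$$
Let $m=(e^L-1)^{-1}+\int_{-\infty}^xn$ and $Y=G/m$. The weight $1/m$ is suggested by the Eckhaus transformation. Since $\mathrm{tr}(GG_x)=nn_x$ and $\int n^2n_x/m^3=\int n^4/m^4$,
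$$\int\frac{(nn_x)_x}{m^2}=2\int\frac{n^4}{m^4},\qquad\|Y_x\|^2=\int\frac{|G_x|^2}{m^2}-\int\frac{n^4}{m^4}.$$
Using $m_s=-j$ we obtain
$$\frac d{ds}\int\frac jm=-\int\frac{2|G_x|^2-(nn_x)_x}{m^2}+2\int\mathrm{tr}(VY_x)=-2\|Y_x\|^2+2\int\mathrm{tr}(VY_x)\le\tfrac12\|V\|^2.$$
This is (5) with $d=|\Omega-(2L)^{-1}\int j/m|$.

Because $\int n/m=L$, we have $d=|\mathrm{Re}\langle(D-c)\phi,h\phi\rangle|$ for every $c$, where $h=1-1/(Lm)$. Now $|h|\le e^L$ and $|h_x|\le e^{2L}n\le e^{2L}\|(D-c)\phi\|$. Hence $\|\langle\zeta_c\rangle(h\phi)\|\le3e^{2L}\|\langle\zeta_c\rangle\phi\|$, and (6) follows. ∎

### (c) Estimates for two waves

We need a frequency-localised form of the interaction Morawetz identity [14], used uniformly over translates as in Ifrim and Tataru [15]. Define
$$|f|_q^2=\int\frac{qk^2}{q^2+k^2}|\hat f|^2dk,\qquad[f]_q^2=\int_J|f|_q^2\,ds,$$
$$\omega_q(k)=\frac{q|k|}{q^2+k^2},\qquad\Pi_q(\phi,\psi)=\iint\omega_q(k-k')|\hat\phi(k)|^2|\hat\psi(k')|^2dk\,dk'.$$
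Let $\mathbb E_q$ be the average over $\theta>0$ with density $qe^{-q\theta}$.

For any smooth $\phi$, put $F=i\phi_s+\phi_{xx}$ and $T_\phi=\phi^*F^\theta-F^*\phi^\theta$. For a wave, $T_\phi=\mathrm{tr}((V^\theta-V)\phi^\theta\phi^*)$. Let $\Sigma_\phi$ denote $\int_{-\infty}^x\phi^*\phi^\theta$ or $\int_x^\infty\phi^*\phi^\theta$; all our bounds hold for both. Set
$$Q=\iint_{x>y}(\phi^*\phi^\theta)(x)\,\overline{(\psi^*\psi^\theta)(y)}\,dx\,dy.$$

If $\Gamma(h,k)$ is the Fourier transform in $y$ of $\phi(y+h)\psi(y)^*$, then $Q=\int_0^\infty\!\int e^{ik\theta}|\Gamma|^2dk\,dh$. The dispersive terms contribute $-2k\partial_h|\Gamma|^2$ to $\partial_s|\Gamma|^2$, and $F$ contributes $-iT_\phi$ to $\partial_s(\phi^*\phi^\theta)$. Since $\mathrm{Im}\,\mathbb E_qe^{ik\theta}=qk/(q^2+k^2)$, integration over $J$ gives
$$2[\phi\psi^*]_q^2\le2\sup_J|\mathrm{Im}\,\mathbb E_qQ|+\mathbb E_q\Big|\iint T_\phi\bar\Sigma_\psi\Big|+\mathbb E_q\Big|\iint T_\psi\bar\Sigma_\phi\Big|,\tag{7}$$
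with the last two integrals over $J\times\mathbb R$. Plancherel's theorem in $h$ gives $|\mathrm{Im}\,\mathbb E_qQ|\le\Pi_q(\phi,\psi)$.

Next we show that, for a matrix function $G$ and a scalar function $\Sigma$,
$$|G\Sigma|_q\le2\|\Sigma\|_{L^\infty}|G|_q+6\big(\|G\|_{L^1}\|\Sigma\|_{L^\infty}|G|_q|\Sigma'|_q\big)^{1/2}.\tag{8}$$
The number $|f|_q^2$ is the minimum of $q\|f_0\|^2+q^{-1}\|f_1'\|^2$ over splittings $f=f_0+f_1$. It is attained at $f_1=\frac q2e^{-q|\cdot|}*f$. Split $G$ and $\Sigma$ in this way, and write $G\Sigma=(G_0\Sigma+G_1\Sigma_0)+G_1\Sigma_1$. Then
$$|G\Sigma|_q\le2\|\Sigma\|_{L^\infty}|G|_q+q^{-1/2}\|G_1\|_{L^4}\big(\|q\Sigma_0\|_{L^4}+\|\Sigma_1'\|_{L^4}\big).$$
Integration by parts gives $\|H'\|_{L^4}^2\le3\|H\|_{L^\infty}\|H''\|$. Apply this to $H=\int_{-\infty}^xG_1$, to $H=\Sigma_1$, and to $H=-\Sigma_1'/q$, whose derivative is $q\Sigma_0$. The last two are bounded by $\|\Sigma\|_{L^\infty}$ and have $\|H''\|\le q^{1/2}|\Sigma'|_q$. This proves (8).

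Given a base scale $N$, split a potential into $V_N$, with $|k|\le N$, and pieces $V_p$, with $p/2<|k|\le p$, for $p>N$. Put $b_p=p^{-1/2}\|V_p\|_J$. By Plancherel's theorem,
$$\Big|\int\mathrm{tr}(V_Nf_x)dx\Big|,\ \ \frac1\theta\Big|\int\mathrm{tr}((V_N^\theta-V_N)f)dx\Big|\ \le\ \sqrt{2N}\,\|V_N\|\,|f|_N,\tag{9}$$
and for $p>N$,
$$\Big|\iint\mathrm{tr}(V_pf)\Big|\le Cb_p[f]_p,\qquad\Big|\iint\mathrm{tr}((V_p^\theta-V_p)f)\Big|\le C\min(1,p\theta)\,b_p[f]_p.\tag{10}$$
For two waves and $q\ge N$, (7)–(10) yield
$$[\phi\psi^*]_q^2\le\sup_J\Pi_q(\phi,\psi)+C\sum_{p\ge N}\min\Big(1,\frac pq\Big)b_p\sup_\theta\big([\phi^\theta\phi^*]_p+[\psi^\theta\psi^*]_p\big),\tag{11}$$
where $b_p$ is the larger of the values for the two potentials.

Call a potential *admissible* if $\sum_{p\ge N}b_p\le2$. For waves with admissible potentials,
$$[\phi\psi^*]_q\le C\|\phi\|\|\psi\|\qquad(q\ge N).\tag{12}$$
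To see this, normalise the waves. Let $B$ be the supremum of $[\phi_1\phi_2^*]_q$ over $q\ge N$ and over all translates $\phi_1,\phi_2$ of $\phi$ or $\psi$. It is finite because $[f]_q\le q^{-1/2}\|f_x\|_J$, and (11) gives $B^2\le1+CB$. Estimate (12) is related to the bilinear estimates of Ozawa and Tsutsumi [16] and Hadama [10].

### (d) A first bound on the spectrum

**Lemma 2.** *Let $J=[0,S]$ and $N\ge\max(\|U_x(0)\|,\|\rho\|_J^2)$. If $\epsilon_0$ is small enough, the wave $\Phi$ satisfies*
$$b_q+[\Phi\Phi^*]_q\le C(N/q)^{1/4}\quad(q\ge N),\qquad\nu_s(|k|>\lambda)\le C(N/\lambda)^{1/2}\quad(s\in J).\tag{13}$$

*Proof.* Let $B=\sup_{q\ge N,\,\theta}(q/N)^{1/4}[\Phi^\theta\Phi^*]_q<\infty$ and $B_1=1+B+\epsilon B^2$. The bound on $\hat V$ gives
$$b_p\le p^{-1/2}\|\rho\|_J+C\epsilon[\rho]_p\le C(1+\epsilon B)(N/p)^{1/4}.$$
Since $\partial_s\int\Phi^*\Phi^\theta=-i\int T_\Phi$, (9) and (10) give, for $0<\theta\le1/N$,
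$$\|\Phi^\theta-\Phi\|^2\le(N\theta)^2+C(1+\epsilon B)B\sum_{p\ge N}\min(1,p\theta)(N/p)^{1/2}\le CB_1(N\theta)^{1/2}.$$
The last bound is trivial for $\theta>1/N$. Averaging over $0<\theta<2/\lambda$ gives $\nu_s(|k|>\lambda)\le CB_1(N/\lambda)^{1/2}$. Therefore
$$\Pi_q(\Phi,\Phi)\le2\int\min(1,|k|/q)\,d\nu_s\le CB_1(N/q)^{1/2}.$$
Now (11), applied to $\Phi^\theta$ and $\Phi$, gives $B^2\le C(1+B+\epsilon B^2)$. For small $\epsilon_0$ this forces $B\le C$. ∎

### (e) Diffuse spectra

Fix a potential $W$ with frequencies in $[-N,N]$ and $\|W\|_J^2\le N$, and let $0<\eta\le1$. Call a wave *$\eta$-near* if its potential $V$ is admissible and
$$\Big|\iint\mathrm{tr}((V-W)f)\Big|\le\eta\sup_{p\ge N}[f]_p\quad\text{for all }f.$$

**Lemma 3.** *Let $\phi_1,\phi_2,\chi$ be $\eta$-near. Suppose $X=\phi_1-\phi_2$ satisfies $\|\langle\zeta_c\rangle^{-1}X(s)\|\le\eta$ for all $s$ and $c$. Then $[X\chi^*]_N\le C\eta^{1/32}$.*

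*Proof.* For an interval $I$ we have $\int_IX^*X^\theta=\int e^{ik\theta}(\widehat{1_IX})^*\hat X\,dk$. Bound the density of $\mathbb E_N$ by $Ne^{-N|\theta|}$ on the whole line and use $2xy\le x^2+y^2$. This gives
$$\mathbb E_N\Big|\int_IX^*X^\theta\Big|^2\le\iint\frac{2N^2\,|\widehat{1_IX}(k)|^2|\hat X(k')|^2}{N^2+(k-k')^2}dk\,dk'\le2\eta^2\|1_IX\|^2.$$
Cut the line into $M=\lceil1/\eta\rceil$ intervals carrying equal shares of $\|X\|^2\le4$. A half-line consists of whole intervals and part of one more. Hence, at every $s$,
$$\mathbb E_N\|\Sigma_X\|_{L^\infty}\le C\eta M^{1/2}+CM^{-1/2}\le C\eta^{1/2}.\tag{14}$$

We apply (7) with $q=N$, writing each potential as $W+(V-W)$. By (8) and (12), every term containing $V-W$ is $O(\eta)$. By (14), the boundary term is $O(\eta^{1/2})$ whenever one of the two functions is $X$.

The remaining terms are $\mathbb E_N|\iint\mathrm{tr}((W^\theta-W)G\bar\Sigma)|$, up to translation, with $G=X^\theta X^*$ or $\chi^\theta\chi^*$. If $\Sigma$ comes from $X$, (8) gives $|G\bar\Sigma|_N\le C\|\Sigma\|_{L^\infty}^{1/2}(|G|_N+|\Sigma'|_N)$. By (9) and Cauchy–Schwarz, the term is then at most
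$$C\Big(\int_J\frac{\|W\|^2}N\,\mathbb E_N\|\Sigma\|_{L^\infty}ds\Big)^{1/2}\Big(\mathbb E_N(N\theta)^2\big([G]_N+[\Sigma']_N\big)^2\Big)^{1/2}\le C\eta^{1/4}.$$
For the pair $(X^h,X)$ both remaining terms are of this kind, so $\sup_h[X^hX^*]_N\le C\eta^{1/8}$.

For the pair $(X,\chi)$ the only other term has $G=X^\theta X^*$ and $\Sigma=\Sigma_\chi$. By (8), (9) and the bound just proved, it is $O(\eta^{1/16})$. ∎

### (f) The shift over one stretch of fibre

**Lemma 4.** *There are absolute constants $\delta_0,\vartheta>0$ with the following property. Let $\Phi$ be a wave of norm one on $J$, let $W=V_N$, and let $0<\delta\le\delta_0$. Suppose*
$$\|W\|_J^2\le N,\qquad\sum_{p>N}b_p\le\delta,\qquad\Pi_N(\Phi,\Phi)\le\delta\ \text{ at }s_1\text{ and }s_2.$$
*Then the functional $\mathcal F(f)=\iint\mathrm{tr}(Wf_x)$ satisfies*
$$\mathcal F(\Phi\Phi^*)\le\frac{8N}{\log(1/\delta)}+CN\delta^\vartheta.\tag{15}$$

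*Proof.* By (9), $|\mathcal F(f)|\le CN[1_{|D|\le N}f]_N$. Let $\mathcal W(s)$ be the unitary propagator from $s_1$ for the potential $W$. We have
$$\partial_s\langle D\mathcal Wf,\mathcal We\rangle=-\langle W_x\mathcal Wf,\mathcal We\rangle,\qquad|\partial_s\langle\Phi,\mathcal We\rangle|=|\langle(V-W)\Phi,\mathcal We\rangle|.$$
By (9) and (12), the first identity gives $\|\mathcal W^*D\mathcal W-D\|\le CN$. Thus $\mathcal W$ and $\mathcal W^*$ are bounded with weight $\langle\zeta_c\rangle$, and by duality with weight $\langle\zeta_c\rangle^{-1}$. Using (10) and (12) in the second identity, we have altogether
$$\|\langle\zeta_c\rangle^{\pm1}\mathcal Wf\|\le C\|\langle\zeta_c\rangle^{\pm1}f\|,\qquad\|\Phi(s)-\mathcal W(s)\Phi(s_1)\|\le C\delta.\tag{16}$$

*Selecting the lines.* Put $\mu=\delta^{1/200}$ and let $\nu$ be the spectrum of $\Phi(s_1)$. Call $c$ a *line* if
$$\nu([c-N,c+N])\ge\mu,\qquad\int\omega_N(k-c)\,d\nu(k)\le\delta/\mu.$$
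Since $\Pi_N\le\delta$, every interval of length $N$ and measure at least $\mu$ contains a line. Choose a maximal family of lines $c_l$ more than $2N$ apart. It has at most $1/\mu$ members. Put
$$\zeta_l=\zeta_{c_l},\qquad f_l=1_{|\zeta_l|\le1}\Phi(s_1),\qquad\psi_l=\mathcal Wf_l,\qquad\psi=\sum_l\psi_l.$$
The definition of a line gives
$$\|f_l\|^2\ge\mu,\qquad\|\zeta_lf_l\|^2\le\frac{2\delta}\mu,\qquad\|\langle\zeta_l\rangle^{-1}(\Phi(s_1)-f_l)\|^2\le\frac\delta\mu.\tag{17}$$
For $l'\ne l$ and $|k-c_{l'}|\le N$, we have $\omega_N(k-c_l)\ge N/(3|c_l-c_{l'}|)$. Hence
$$N/|c_l-c_{l'}|\le3\delta/\mu^2\le3\delta^{1/2}.\tag{18}$$

*The background.* An interval of length $N$ either has measure less than $\mu$, or lies within $3N$ of some $c_l$. By (17), the spectrum of $\Phi(s_1)-\sum f_l$ has measure at most $C\mu$ there in both cases. By (16), $X=\Phi-\psi$ therefore satisfies Lemma 3 with $\eta=C\mu^{1/2}$. Since $\Phi\Phi^*-\psi\psi^*=X\Phi^*+\psi X^*$,
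$$|\mathcal F(\Phi\Phi^*)-\mathcal F(\psi\psi^*)|\le CN\mu^{1/64}.\tag{19}$$

*Two different lines.* Fix $l\ne l'$, and put $\theta=\pi/|c_l-c_{l'}|$ and $G=\psi_l\psi_{l'}^*$. For $n=l,l'$, the wave $\tilde\psi_n=e^{-ic_n\theta}\psi_n^\theta$ has potential $W^\theta$. It is $CN\theta$-near by (9), and $\|\tilde\psi_n-\psi_n\|\le CN\theta$ by (16). Since $\tilde\psi_l\tilde\psi_{l'}^*=-G^\theta$,
$$G+G^\theta=(\psi_l-\tilde\psi_l)\psi_{l'}^*+\tilde\psi_l(\psi_{l'}-\tilde\psi_{l'})^*.$$
Lemma 3 and (18) give $[G+G^\theta]_N\le C\delta^{1/64}$. Also $|1+e^{ik\theta}|\ge1$ for $|k|\le N$. Hence
$$\sum_{l\ne l'}|\mathcal F(\psi_l\psi_{l'}^*)|\le CN\mu^{-2}\delta^{1/64}=CN\delta^{1/64-1/100}.\tag{20}$$

*A single line.* Let $\phi=\psi_l/\|f_l\|$. We claim that at each end of $J$ there is a $c$ with
$$\|\langle\zeta_c\rangle\phi\|\le C,\qquad\|\zeta_c\langle\zeta_c\rangle^{-1}\phi\|\le C\delta^{1/8}.\tag{21}$$
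At $s_1$ take $c=c_l$ and use (17). At $s_2$, (16) and (17) give
$$\|\langle\zeta_l\rangle\psi_l\|\le C\|f_l\|,\qquad\|\langle\zeta_l\rangle^{-1}(\Phi-\psi_l)\|\le C(\delta/\mu)^{1/2}.$$
So at least half of the spectrum of $\psi_l$ lies in an interval $|k-c_l|\le CN$, and for small $\delta$ the spectrum of $\Phi(s_2)$ gives this interval measure at least $\mu/4$. The interval therefore contains a point $c$ with $\int\omega_N(k-c)|\hat\Phi(s_2)|^2dk\le4\delta/\mu$.

The weights $\langle\zeta_c\rangle$ and $\langle\zeta_l\rangle$ are comparable, and $\zeta^4\langle\zeta\rangle^{-6}\le|\zeta|\langle\zeta\rangle^{-2}$. Writing $\psi_l=\Phi-(\Phi-\psi_l)$, we get
$$\|\zeta_c\langle\zeta_c\rangle^{-1}\psi_l\|^2\le\|\langle\zeta_c\rangle\psi_l\|\,\|\zeta_c^2\langle\zeta_c\rangle^{-3}\psi_l\|\le C\|f_l\|(\delta/\mu)^{1/2}.$$
Division by $\|f_l\|^2\ge\mu$ proves (21).

Now $\mathcal F(\phi\phi^*)$ is the change of $\Omega$ for the wave $\phi$. Lemma 1 with $L=\frac1{32}\log(1/\delta)$ bounds it by $8N/\log(1/\delta)+CN\delta^{1/16}$. Multiply by $\|f_l\|^2$, sum over $l$, and add (19) and (20). ∎

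### (g) Choice of scale and proof of Theorem 1

We may assume that $S$ exceeds a large absolute constant $S_0$, since (3) at $S_0$ implies (3) for $16\le S\le S_0$. Let $N_*$ be the least power of two with $N_*\ge\sqrt S+\|\rho\|_{[0,S]}^2$. Lemma 2 holds with base scale $N_*$. Define the increasing function
$$\tau(s)=\frac{N_*s}S+\int_0^s\!\int_{|k|\le N_*}(1+|k|)^2|\hat\rho|^2dk\,ds',\qquad\mathcal T=\tau(S).$$
By (13), $N_*\le\mathcal T\le CN_*$.

For $S^{1/8}\le N\le S^{1/4}$ and $0\le y\le\mathcal T-N$, consider the stretch $J_y=\tau^{-1}[y,y+N]$. Matching the stretch to the frequency scale in this way is modelled on Dodson [17]. By construction $\|V_N\|_{J_y}^2\le N$, and the integral of (4) over $J_y$ lies in $[0,N]$.

For the annular pieces put $v_p=\|V_p\|_{[0,S]}/\sqrt{\mathcal T}$, so that $\sum_{p\le N_*}v_p^2\le1$. Cauchy–Schwarz in $y$, together with (13) for $p>N_*$, gives
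$$\frac1{\mathcal T}\int\sum_{p>N}b_p(J_y)\,dy\le e_N+C\sqrt{N/\mathcal T},\qquad e_N=\sum_{N<p\le N_*}(N/p)^{1/2}v_p.$$
Here $\sqrt{N/\mathcal T}\le S^{-1/8}$, and Young's inequality gives $\sum_Ne_N^2\le C$. Also $\sum_N\omega_N(k)\le C$, so the averages $\bar\Pi_N=\mathcal T^{-1}\int\Pi_N(\Phi,\Phi)\,d\tau$ have a bounded sum.

The number of available scales is comparable to $\log S$. We can therefore fix $N$ with $e_N^2+\bar\Pi_N\le C/\log S$. Put $\delta=(\log S)^{-1/4}$. By Markov's inequality, $J_y$ satisfies the hypotheses of Lemma 4 outside a set of $y$ of measure at most $C\delta\mathcal T$.

Integrate (15) over $y$, using the bound $N$ on the exceptional set, and divide by $N$. The two end stretches add at most $2N$. By (4), and since $N\ge k_0$ for large $S$,
$$g_0\alpha\int_0^S\!\int_{|k|\le k_0}k^2|\hat\rho|^2dk\,ds\le\frac{C\mathcal T}{\log(1/\delta)}+C\delta\mathcal T+2N\le\frac{CN_*}{\log\log S}.\tag{22}$$

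Finally, split $\|\rho\|_{[0,S]}^2$ by frequency, with a parameter $k_1>0$. Use $|\hat\rho|\le1$ for $|k|\le k_1$, use (22) for $k_1<|k|\le k_0$, and use $[\rho]_{N_*}\le C$ for $|k|>k_0$. This gives
$$\frac{N_*}2\le\sqrt S+\|\rho\|_{[0,S]}^2\le\sqrt S+2k_1S+\frac{C_1N_*}{k_1^2\alpha\log\log S}+\frac{C_2N_*}{k_0^2}.$$
The constant $C_2$ comes from Lemma 2 alone, so we can fix the absolute constant $k_0$ with $k_0^2\ge8C_2$. Choosing $k_1^2=8C_1/(\alpha\log\log S)$ yields
$$N_*\le C\Lambda.\tag{23}$$
Together with (13), this proves both bounds in (3). ∎

## 3 Switching Action:

Let $K\ne0$. The imbalance between the cores can be written exactly as
$$E_u-E_v=E\,\mathrm{Re}\big(A(z)e^{2iKz}\big),\qquad A(z)=\frac{e^{-2iKz}}E\int\overline{(u+v)}\,(u-v)\,dt,\tag{24}$$
with $|A|\le1$. In a linear coupler $A$ is constant. In a self-trapped state it must rotate so as to cancel the factor $e^{2iKz}$.

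**Theorem 2.** *Under the hypotheses of Theorem 1, with $S=s(Z)$, the total variation of $A$ on $[0,Z]$ is at most $C\Lambda=o(Z)$. Moreover*
$$\Big|\frac1Z\int_0^Z\frac{E_u}E\,dz-\frac12\Big|\le\frac{C\,(\gamma rE)^2}{|K|\,\beta\,\sqrt{\alpha\log\log S}}.\tag{25}$$

*Proof.* The amplitude $A$ is a fixed linear function of $\int G\,dx$, where $G=\Phi\Phi^*$. Since $\partial_s\int G=-i\int(VG-GV)$,
$$\int_0^S|A_s|\,ds\le C\int_0^S\!\int(1+|k|)|\hat G|^2dk\,ds\le C\Big(\|G\|_{[0,S]}^2+N_*[G]_{N_*}^2+\sum_{p>N_*}[G]_p^2\Big).$$
Here we used $|k|\le1+k^2$ for $|k|\le N_*$. As $\|G\|^2\le2\|\rho\|^2$, (13) and (23) bound the right side by $C\Lambda$.

Integrating (24) by parts gives $|\int_0^Z(E_u-E_v)dz|\le CE\Lambda/|K|$. Finally, $S\le2(\gamma rE)^2Z/(g_0\beta)$. ∎

Thus, on most sections of any fixed length, a long coupler exchanges energy almost as a linear one does.

Lemma 1 also settles the question of stationary pulses for type (A), with no restriction on the energy. Let $\sigma(s)=\|(D-\Omega)U\|$ be the RMS bandwidth.

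**Theorem 3.** *Let $U\in C([0,\infty);H^\infty)$ solve (2) for type (A), with any $\epsilon>0$. If $\liminf_{S\to\infty}S^{-1}\int_0^S\|\rho\|^2ds>0$, then $\liminf_{S\to\infty}\sigma(S)/S>0$.*

*Proof.* On $J=[0,S]$ we have
$$\Delta:=\Omega(S)-\Omega(0)\ge g_0\epsilon\|\rho_x\|_J^2,\qquad\|V\|_J^2\le\|\rho\|_J^2+\epsilon^2\|\rho_x\|_J^2.$$
Also $\|\rho\|_J^2\le2k_1S+k_1^{-2}\|\rho_x\|_J^2$. Fix $k_1$ so small that the first term is at most half of the left side for all large $S$. Then $\Delta\ge c_1S$ and $\|V\|_J^2\le L\Delta$, with $c_1>0$ and $L\ge1$ independent of $S$. Lemma 1 gives $\frac34\Delta\le e^L(\sigma(0)+\sigma(S))$. ∎

A pulse that repeats itself periodically, up to changes of phase, delay and carrier frequency, has bounded $\sigma$ and does not decay. So no such smooth pulse of finite energy exists. This rules out uniformly accelerating solitons and accelerating breathers. It also rules out finite-energy solutions of the travelling form $f(z-\omega t)$ considered in [5], although that case already follows from the familiar monotonicity of $\Omega$.

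## 4 Conclusion:

In the lossless model (1), under the hypotheses of Theorem 1, Raman scattering disperses every pulse, makes the spectral shift sublinear, and equalises the average energies of the cores. Without Raman scattering the first and last statements are false, as the solitons of [2] show.

The results have the following limits.

- Decay is proved in the distance average, not at every distance.
- The constants have not been optimised, and the rate is probably not sharp. Formal tunnelling estimates suggest a power of $\log Z$ in place of $\log\log Z$. In either case the distances are very long, so there is no conflict with the quasi-stable pulses of [6].
- For type (A), Theorems 1 and 2 need $\epsilon\le\epsilon_0$.
- Dispersion maps that change sign, which [5] also considers, are not covered. Neither are loss, third-order dispersion and self-steepening.
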